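# Closed form amplitude equations and selection of rhombic patterns in weakly damped Faraday waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cubic coefficients of the standing wave amplitude equation for Faraday waves on a deep fluid are derived in closed form from the Navier–Stokes equations, at leading order in the damping. The Lyapunov function is then minimized over all superpositions of standing waves, and not only over regular ones. The square pattern, which existing theories select for capillary waves, is not the minimizer once the damping is small enough. If surface tension supplies more than one third of the restoring force, a nearby rhombic pattern has a lower Lyapunov function. If it supplies at least two thirds, every minimizer consists of two waves of equal amplitude that are not perpendicular. Their angle is about 84° in the capillary limit. The same formula places the transition between squares and hexagons at 35.2 Hz in an experiment in which it was observed near 35 Hz.

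---

When a fluid is shaken vertically with sufficient strength, standing waves grow on its surface at half the driving frequency. Linear theory fixes their wavelength, but their number and directions are decided by nonlinear interaction. Chen and Viñals [1,2] showed from the Navier–Stokes equations that, at a small reduced distance $\epsilon$ from threshold, the wave amplitudes obey

$$\frac{dB_m}{dt}=\epsilon\alpha B_m-g_0B_m^3-\sum_{n\ne m}g(\theta_{mn})B_n^2B_m ,\tag{1}$$

where $\theta_{mn}\in(0,\pi/2]$ is the angle between waves $m$ and $n$. The preferred pattern minimizes

$$\mathcal F=-\frac{\epsilon\alpha}{2}\sum_mB_m^2+\frac{g_0}{4}\sum_mB_m^4+\frac14\sum_{m\ne n}g(\theta_{mn})B_m^2B_n^2 .\tag{2}$$

They obtained the coefficients by computer algebra and compared regular patterns, which have equal amplitudes and equal angles. Among these, squares are best for capillary waves of low viscosity. We give the weak damping limit of $g_0$ and $g(\theta)$ explicitly and remove the restriction to regular patterns. In the capillary regime the answer changes: the preferred pattern is rhombic.

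The weak damping limit has been disputed. Milner [3], Miles [4], and Hansen and Alstrøm [5] added a dissipation function to the inviscid theory and did not agree on the coefficients. Zhang and Viñals [6] identified the roles of triad resonance and of the third temporal harmonic, but discarded nonlinear viscous terms of the same order as those they kept. Reference [2] concluded that the rotational flow cannot be omitted even at small viscosity. For a single wave, Mancebo and Vega [7] obtained the cubic coefficient and showed that it is very sensitive to small shifts of the wavenumber. Other work on the full equations has evaluated the coefficients numerically, with extensions to finite depth and to several driving frequencies [8–10]. To our knowledge, neither a controlled closed form of $g(\theta)$ nor the selection of rhombs by weakly damped capillary waves has been reported.

We consider an incompressible fluid of infinite depth, with density $\rho$, kinematic viscosity $\nu$ and surface tension $\sigma$, driven at angular frequency $2\omega_0$. The unit of time is $1/\omega_0$ and the unit of length is $1/k$, where $k$ is the wavenumber that first becomes unstable. The effective gravity is $G+f\cos2t$, the threshold is $f_0$, and $\epsilon=(f-f_0)/f_0$. The other parameters are

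$$\gamma=2\nu k^2/\omega_0,\qquad \Sigma=\sigma k^3/\rho\omega_0^2 .$$

As in Ref. [1], we work within the weakly nonlinear expansion, so that $\epsilon\to0$ is taken first. We then let $\gamma\to0$ at fixed $\Sigma\in[0,1)$, $\Sigma\neq1/3$. In this limit $G=1-\Sigma+O(\gamma^{3/2})$, and the viscous layer has thickness $\ell=\gamma^{1/2}$.

Let $\zeta(\mathbf x,t)$ be the surface elevation, and let $z\le0$ be the height measured from the moving surface. In place of the velocity $\mathbf u$ we use $\mathbf U=\mathbf u-(\mathbf u_H\cdot\nabla\zeta)\hat{\mathbf e}_z$, where $H$ denotes horizontal components. Continuity and the kinematic condition then become linear: $\nabla\cdot\mathbf U=0$ and $U_z|_0=\partial_t\zeta$. A time periodic pair $X=(\mathbf U,\zeta)$ that satisfies them and decays with depth will be called admissible. For a solenoidal test field $\boldsymbol\Phi$ put $\mathbf v=\boldsymbol\Phi+(\boldsymbol\Phi_H\cdot\nabla\zeta)\hat{\mathbf e}_z$. The momentum equation and the stress conditions are equivalent to

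$$\mathcal R(X;\boldsymbol\Phi)\equiv\mathcal C+\gamma\mathcal V+f\mathcal P=0\quad\text{for all }\boldsymbol\Phi,\tag{3}$$

with

$$\mathcal C=\Big\langle\int\mathbf v\cdot\big[\partial_t+\mathbf U_H\cdot\nabla_H+(U_z-\partial_t\zeta)\partial_z\big]\mathbf u\,dz+\Big(G\zeta-\Sigma\nabla\cdot\frac{\nabla\zeta}{\sqrt{1+|\nabla\zeta|^2}}\Big)\Phi_z|_0\Big\rangle,$$

$$\mathcal V=\Big\langle\int\mathsf e(\mathbf u):\mathsf e(\mathbf v)\,dz\Big\rangle,\qquad \mathcal P=\big\langle\cos2t\;\zeta\,\Phi_z|_0\big\rangle .$$

Brackets denote averages over $\mathbf x$ and $t$. The rate of strain $\mathsf e$ is computed with the physical gradient $\nabla-(\nabla_H\zeta)\partial_z$. For every admissible $X$ we have $\mathcal C(X;\mathbf U)=0$, because this quantity is the mean rate of change of the energy.

We begin with the linear problem [1,11]. An elevation $A_je^{ijt}\cos(\mathbf K\cdot\mathbf x)$ is accompanied by a free mode whose vertical velocity has the profile

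$$A_j\big[ij\,e^{Kz}+\gamma K^2(e^{Kz}-e^{q_jz})\big],\qquad q_j^2=K^2+2ij/\gamma .$$

The normal stress condition is

$$D_jA_j+\tfrac12fK(A_{j-2}+A_{j+2})=0,\qquad D_j=GK+\Sigma K^3-j^2+2ij\gamma K^2+\gamma^2K^3(K-q_j).\tag{4}$$

Eliminating the harmonics $|j|\ge3$ leaves $\tilde DA_1+\frac12fKA_1^*=0$, with $\tilde D=D_1+O(\gamma^2)$. The threshold is the minimum of $2|\tilde D|/K$, which lies at $K=1$ in our units.

At this minimum the real part of $\tilde D/K$ has derivative $1+2\Sigma$. The imaginary part and its derivative both equal $2\gamma$. Hence

$$f_0=4\gamma,\qquad \operatorname{Re}\tilde D=-4\mu\gamma^2,\qquad \mu\equiv\frac1{1+2\Sigma},$$

all with relative error $O(\ell)$. The phase of $A_1$ follows from $A_1/A_1^*=-f_0/2\tilde D$, and $A_3\simeq\gamma A_1/4$. With $s=t+\pi/4$, the neutral solution $X_0$ therefore has elevation

$$\zeta_0=F(\mathbf x)\big[\cos(s-\mu\gamma)+\tfrac14\gamma\sin3s+O(\gamma^{3/2})\big].\tag{5}$$

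To find $g_0$ and $g(\theta)$ it suffices to take $F=\cos(\mathbf k_1\cdot\mathbf x)$ and $F=\cos(\mathbf k_1\cdot\mathbf x)+\cos(\mathbf k_2\cdot\mathbf x)$, with unit wavevectors at an angle $\theta$.

Write $\mathbf U_0=\partial_t\boldsymbol\xi_0$, with $\boldsymbol\xi_0$ of zero time average. In terms of such displacements, the linear part of Eq. (3) is unchanged if solution and test field are exchanged and time is reversed. The adjoint solution is thus $\boldsymbol\Psi(t)=-\boldsymbol\xi_0(-t)$. By Eq. (5) and the form of the free modes, the difference $\mathbf R=\boldsymbol\Psi-\mathbf U_0$ satisfies

$$\begin{gathered}R_z|_0=-\gamma F\big(2\mu\cos s+\tfrac12\cos3s\big)+O(\gamma^{3/2}),\\ \mathbf R=O(\gamma e^z+\ell e^{z/\ell}),\qquad\nabla\mathbf R=O(\gamma e^z+e^{z/\ell}).\end{gathered}\tag{6}$$

We now expand a steady wave pattern as $X=BX_0+B^2X_1+B^3X_2$, where $X_1$ solves the second order problem. At $f=f_0$ the residual is $\mathcal R(X;\boldsymbol\Phi)=B^3\mathcal R_3(\boldsymbol\Phi)+O(B^4)$. Since $\boldsymbol\Psi$ is the adjoint solution, the number $\Gamma=\mathcal R_3(\boldsymbol\Psi)$ is the same for every admissible $X_2$.

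The solvability condition is $\epsilon f_0\mathcal P(X_0;\boldsymbol\Psi)+B^2\Gamma=0$, and $f_0\mathcal P(X_0;\boldsymbol\Psi)\simeq-\gamma\langle F^2\rangle$. Comparison with Eq. (1) gives

$$\frac{\Gamma}{\gamma\langle F^2\rangle}=\begin{cases}g_0/\alpha&\text{for one wave,}\\ (g_0+g)/\alpha&\text{for two waves,}\end{cases}\tag{7}$$

with relative error $O(\ell)$.

The coefficient of $B^4$ in $\mathcal R(X;\mathbf U)$ is $\mathcal R_3(\mathbf U_0)$. Using $\mathcal C(X;\mathbf U)=0$, we obtain the exact relation

$$\Gamma=\big[\gamma\mathcal V(X;\mathbf U)+f_0\mathcal P(X;\mathbf U)\big]_4+\mathcal R_3(\mathbf R),\tag{8}$$

where $[\,\cdot\,]_4$ is the coefficient of $B^4$. Each term carries a factor $\gamma$, $f_0$ or $\mathbf R$. Consequently $X_1$ is needed only in the limit $\gamma\to0$.

This limit requires care, since the viscous layer could drive a steady flow that does not vanish with the viscosity [12]. Call a velocity field *negligible* if it is $O(\ell)$ and its gradient is bounded, with $\int|\nabla(\cdot)|\,dz=O(\ell)$. The field $\mathbf U_0$ differs negligibly from the potential flow with elevation $\eta F$, where $\eta=\cos s$. We show that the corresponding statement holds at second order. Temporal harmonics decay faster than any power of $j$, so they can be estimated one at a time.

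Decompose $F^2=\sum H_K$ into Fourier components. Their wavenumbers are $0$ and $2$ and, for two waves, also

$$K_+=2\cos(\theta/2),\qquad K_-=2\sin(\theta/2).$$

The uniform component drives no flow. By reflection symmetry, each of the others drives a flow in the vertical plane of its wavevector. Write this flow as a sum of free modes with elevations $Z_je^{ijt}$, $j$ even, and a field $\mathbf V$ with no elevation that satisfies the bulk equations and the tangential stress condition. The second order vorticity associated with $\mathbf V$ obeys

$$\begin{aligned}\big(\partial_t-\tfrac\gamma2\nabla^2\big)\boldsymbol\omega_1=\mathbf s\equiv{}&\boldsymbol\omega_0\cdot\nabla\mathbf U_0-\big[\mathbf U_{0H}\cdot\nabla_H+(U_{0z}-\partial_t\zeta_0)\partial_z\big]\boldsymbol\omega_0\\&-\tfrac\gamma2\big(2\nabla\zeta_0\cdot\nabla_H+\nabla^2\zeta_0\big)\partial_z\boldsymbol\omega_0 .\end{aligned}\tag{9}$$

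Its surface value is a sum of products of $\zeta_0$ with $\mathbf U_0$ or $\nabla\mathbf U_0$, differentiated horizontally.

Both $\mathbf s$ and the surface value are $O(K)$ as $K\to0$. Indeed, with $x$ along the wavevector, the two waves combine into $2\cos(Kx/2)\cos(k_yy)$ with $k_y^2=1-K^2/4$. This is even in $K$, whereas $\boldsymbol\omega_1\propto\sin Kx$, so both quantities are odd polynomials in $K$. Moreover $\boldsymbol\omega_0=O(e^{z/\ell})$ and $U_{0z}-\partial_t\zeta_0=O(z)$. It follows that $\mathbf s=O\big(K(1+|z|/\ell)e^{z/\ell}\big)$.

For $j\ne0$ the Green function of Eq. (9) has a bounded integral and decays over a distance $\ell$. The oscillating vorticity is therefore $O(Ke^{z/2\ell})$. The steady vorticity is a term of that size plus

$$e^{Kz}\Big[\overline{\boldsymbol\omega_1}(0)+\frac2\gamma\int|z|\,\overline{\mathbf s}\,dz+O(K\gamma)\Big],$$

where the bar is a time average. Both leading terms in the bracket vanish, for the following reasons.

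- Up to $O(K\ell)$, the surface value is proportional to $\eta\dot\eta$, which has zero mean.
- Up to relative corrections $O(\ell)$, $\mathbf s$ is $\dot\eta$ times a real linear combination of $\boldsymbol\omega_0$ and $z\partial_z\boldsymbol\omega_0$, with $\boldsymbol\omega_0\propto\operatorname{Re}(ie^{is+q_1z})$. The two integrals against $|z|$ give $q_1^{-2}$ and $-2q_1^{-2}$, and $q_1^{-2}\simeq\gamma/2i$. They turn $\dot\eta$ into $\gamma\eta$, and the mean is again zero.

The bracket is thus $O(K\ell)$. The difference between $\mathbf V$ and its potential flow counterpart has curl $O(K\ell e^{Kz/2}+Ke^{z/2\ell})$ and no normal velocity at the surface. Solving for its stream function shows that it is negligible, uniformly in $0<K\le2$.

To find the elevation, test Eq. (3) with $K^{-1}\nabla[e^{Kz}\cos(\mathbf K\cdot\mathbf x)]$. The field $\mathbf V$ is orthogonal to gradients, so it enters only through a viscous term $O(\gamma)$. We obtain

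$$D_jZ_j+\tfrac12f_0K(Z_{j-2}+Z_{j+2})=KQ_j ,\tag{10}$$

where the $Q_j$ are bounded and lie within $O(\ell)$ of their inviscid values. For $j\ne\pm2$, $|D_j|/K$ exceeds a positive multiple of $1+j^2$; the case $j=0$ uses $G>0$. The same holds for $j=\pm2$, except near the triad resonance $GK+\Sigma K^3=4$. Away from that resonance the $Z_j$ take their inviscid values up to $O(\ell)$.

We can now simplify Eq. (8). Choose for $X_2$ the third order term of the potential flow whose elevation is the inviscid limit of $B\zeta_0+B^2\zeta_1$. Then $X$ differs negligibly from this flow at each order, and $[\mathcal V]_4$ takes its potential flow value up to $O(\ell)$.

By Eq. (6), the viscous part of $\mathcal R_3(\mathbf R)$ is $O(\gamma^{3/2})$. In its inertial part, $\partial_z$ occurs only with the factor $U_z-\partial_t\zeta=O(z)$, so negligible fields again contribute $O(\gamma^{3/2})$. For a potential flow $\mathcal C=\langle\mathcal B\,\Phi_z|_0\rangle$, where $\mathcal B$ is the residual of Bernoulli's equation at the surface. Therefore

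$$\Gamma=\gamma[\mathcal V]_4+4\gamma\langle\cos2t\;\zeta_1\partial_t\zeta_1\rangle+\langle\mathcal B_3\,R_z|_0\rangle+O(\gamma^{3/2}),\tag{11}$$

where $\mathcal V$, $\zeta_1$ and the third order residual $\mathcal B_3$ are those of potential flow.

A dissipation function is thus legitimate at this order, provided the last term is kept. That term contains the wavenumber shift of Ref. [7] and the third harmonic of Ref. [6]. The rotational normal velocity stressed in Ref. [2] has not been discarded, because our potential flow carries the whole of $\partial_t\zeta$.

To evaluate Eq. (11), write $\zeta=B\eta F+B^2\sum b(t)H_K$ and define

$$\kappa=G+\Sigma K^2,\quad c=1-\tfrac12K^2,\quad S=\tfrac18(K^2+4K-8),\quad n=\tfrac18(K^3-4K^2+4).$$

Since $|\nabla F|^2=\sum cH_K$, every quartic average has the form $\sum\langle H_K^2\rangle(\cdots)$. We display only the factor $(\cdots)$.

The kinetic energy is $\frac12\langle\partial_t\zeta\,\mathsf G^{-1}\partial_t\zeta\rangle$, where the Dirichlet–Neumann operator has the expansion [13]

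$$\mathsf G_0=|\nabla|,\qquad \mathsf G_1=-\nabla\cdot\zeta\nabla-\mathsf G_0\zeta\mathsf G_0,\qquad \mathsf G_2=\mathsf G_0\zeta\mathsf G_0\zeta\mathsf G_0-\tfrac12(\mathsf G_0^2\zeta^2\mathsf G_0+\mathsf G_0\zeta^2\mathsf G_0^2).$$

With $P=\dot b/K-\frac12(K-2)\eta\dot\eta$, the quartic Lagrangian is

$$2L_4=KP^2+\tfrac12K^2b\dot\eta^2+(1-K)\eta^2\dot\eta^2-\kappa b^2+\tfrac14\Sigma c^2\eta^4 .$$

Variation of $b$ gives $\dot P+\kappa b=K^2\dot\eta^2/4$. Its solution is $b=b_0+b_2\cos2s$, with

$$b_0=\frac{K^2}{8\kappa},\qquad b_2=\frac{KS}{4-K\kappa}.\tag{12}$$

The second term of Eq. (11) is then $-4\gamma b_0b_2$.

Let $p=\partial L_4/\partial\dot\eta=-\frac12K(K-2)\eta P+\frac12K^2b\dot\eta+(1-K)\eta^2\dot\eta$. The projection of $\mathcal B_3$ on $F$ is $\dot p-\partial L_4/\partial\eta=T_1\cos s+T_3\cos3s$, where

$$T_1=2Sb_2-\tfrac12K^2b_0-n-\tfrac38\Sigma c^2,\qquad T_3=\big(K-2-\tfrac34K^2\big)b_2-n-\tfrac18\Sigma c^2 .$$

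By Eq. (6), the third term of Eq. (11) is $-\gamma(\mu T_1+T_3/4)$.

For the first term, let $Y=z+\zeta$ be the physical height. The part of the potential that matters is

$$\varphi=(B\dot\eta+B^3a_3)Fe^{Y}+B^2\sum a_2H_Ke^{KY}.$$

Its surface value is the momentum conjugate to $\zeta$. This gives $a_2=P-\eta\dot\eta$, and shows that the factor for $a_3\langle F^2\rangle$ is $p-\dot\eta(b+\eta^2/2)-K\eta a_2$. We also have $|\nabla\nabla(Fe^Y)|^2=\sum\frac14(4-K^2)^2H_Ke^{2Y}$. The quartic part of $\int^\zeta|\nabla\nabla\varphi|^2dY$ is therefore

$$\tfrac14(4-K^2)^2\dot\eta^2(b+\eta^2)+4\dot\eta\big[p-\dot\eta(b+\tfrac12\eta^2)-K\eta a_2\big]+\tfrac12K^2(K+2)^2\eta\dot\eta\,a_2+2K^3a_2^2 .$$

Its time average is

$$4Kb_2^2+\big(K^2-\tfrac34K^3-\tfrac1{16}K^4\big)b_2+\tfrac18K^4b_0+\tfrac1{32}K^2(K^3-3K^2+2)-\tfrac3{16}(3K^2-4).$$

The last term can be dropped, since $\sum\langle H_K^2\rangle(3K^2-4)=12\langle F^2|\nabla F|^2\rangle-4\langle F^4\rangle=0$.

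Adding the three contributions gives $\Gamma=\gamma\sum\langle H_K^2\rangle\Lambda(K)+O(\gamma^{3/2})$, with

$$\Lambda(K)=4Kb_2^2+\beta b_2+W,\tag{13}$$

$$\beta=\beta_0-4b_0-2\mu S,\qquad\beta_0=\tfrac12-\tfrac14K+\tfrac{19}{16}K^2-\tfrac34K^3-\tfrac1{16}K^4,$$

$$W=\big(\tfrac18K^4+\tfrac12\mu K^2\big)b_0+\tfrac1{32}K^2(K^3-3K^2+2)+\big(\mu+\tfrac14\big)n+\tau c^2,\qquad\tau=\Sigma\big(\tfrac38\mu+\tfrac1{32}\big).$$

For one wave the weights $\langle H_K^2\rangle$ are $1/4$ at $K=0$ and $1/8$ at $K=2$. For two waves they are $1$ at $K=0$, a total of $1/4$ at $K=2$, and $1/2$ at each of $K_\pm$. Equation (7) now yields the coefficients:

$$\boxed{\ \frac{g_0}{\alpha}=\tfrac12\Lambda(0)+\tfrac14\Lambda(2),\qquad\frac{g(\theta)}{\alpha}=\tfrac12\Big[\Lambda(0)+\Lambda\big(2\cos\tfrac\theta2\big)+\Lambda\big(2\sin\tfrac\theta2\big)\Big].\ }\tag{14}$$

The error is $O(\gamma^{1/2})$, uniformly in $\theta$ outside any fixed neighborhood of the resonant angle.

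That angle exists only for $\Sigma>1/3$, and near it a lower bound will suffice. There $K\simeq K_r>4^{1/3}$, so $S>0$, and $|D_2|$ exceeds a positive multiple of $\gamma$. Equation (10) then makes $|Z_{\pm2}|$ of order $1/|D_2|$ and leaves the other $Z_j$ bounded. Take $X_2=0$ in Eq. (8). The only term quadratic in $Z_{\pm2}$ is the dissipation of the resonant mode, which is positive. Hence

$$g/\alpha\ge C_1|D_2|^{-2}-C_2|D_2|^{-1},\qquad C_1>0.\tag{15}$$

So $g/\alpha$ exceeds any given number in a suitable fixed neighborhood of the resonance, for all small $\gamma$.

We turn to pattern selection and establish two statements. Each holds at fixed $\Sigma$ for all sufficiently small $\gamma$.

**(A)** *If $1/3<\Sigma<1$, some rhombic pattern has a lower $\mathcal F$ than every square pattern.*

**(B)** *If $2/3\le\Sigma<1$, then $\mathcal F$ attains its minimum over all finite superpositions of standing waves. Every minimizer consists of two waves of equal amplitude, at an angle that minimizes $g$ and lies strictly between $60^\circ$ and $90^\circ$. In particular, no regular pattern is a minimizer.*

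To prove (A), let primes denote derivatives with respect to $K^2$ at $K^2=2$. Since $K_\pm^2=2\pm2\cos\theta$, Eq. (14) gives

$$g(\theta)-g(\pi/2)=2\alpha\Lambda''\cos^2\theta+O(\cos^4\theta).$$

It is enough to show that $\Lambda''<0$. A fixed angle near $\pi/2$ then has a smaller $g$ than $\pi/2$, and this persists at small $\gamma$.

Put $u=1/(4-K\kappa)$, where now $\kappa=1+\Sigma$, so that $0.47<u<0.86$. The product $KS$ and its first two derivatives equal $-0.06066$, $0.41161$ and $0.15468$. Also $(1/u)'=5/(4u)-3.58579$ and $(1/u)''=7/(16u)-1.04289$. Therefore

$$b_2=-0.06066u,\qquad b_2'=0.48744u-0.21751u^2,\qquad b_2''=-1.03737u+3.97621u^2-1.55992u^3,$$

$$(4Kb_2^2)''=3.2315u^2-5.0533u^3+1.6058u^4<0.285 .$$

The maximum of the last expression is at $u\simeq0.559$. Next,

$$\beta=0.1501-\frac1\kappa+0.0858\mu,\qquad\beta'=-0.7419-\frac G{2\kappa^2}-0.6036\mu,\qquad\beta''=-0.5007+\frac{G\Sigma}{\kappa^3}+0.0884\mu,$$

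so that $-0.472<\beta''<0$. Since $b_0''\le0$, we also have

$$W''\le\frac{G(1+\mu)}{8\kappa^2}+\frac1{16\kappa}+0.0663\mu-0.0051+\frac\tau2 .$$

Here $\tau$ increases with $\Sigma$, and none of the other terms does. Each quantity in Table I is monotonic in $\Sigma$.

*Table I. Values at $K^2=2$.*

| $\Sigma$ | $-b_2$ | $b_2'$ | $b_2''$ | $-\beta$ | $-\beta'$ |
|---|---|---|---|---|---|
| 1/3 | 0.0287 | 0.1819 | 0.2338 | 0.5484 | 1.2915 |
| 1/2 | 0.0323 | 0.1978 | 0.3391 | 0.4736 | 1.1548 |
| 2/3 | 0.0369 | 0.2161 | 0.4899 | 0.4131 | 1.0605 |
| 1 | 0.0518 | 0.2576 | 1.0414 | 0.3213 | 0.9431 |

On each of the three intervals between the rows, take the least favorable endpoint for every factor in $(\beta b_2)''=\beta b_2''+2\beta'b_2'+\beta''b_2$. The resulting upper bounds are $-0.51$, $-0.54$ and $-0.54$. The corresponding bounds on $W''$ are $0.212$, $0.176$ and $0.161$. Adding $0.285$ gives $\Lambda''<-0.01$ throughout, which proves (A).

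For (B) we first show that $g(\theta)>g_0$ whenever $\theta\le60^\circ$, that is, whenever $\sqrt3\le K_+\le2$ and $K_-\le1$. In the range considered,

$$\tfrac13\le\mu\le\tfrac37,\qquad\tfrac18\le\tau\le\tfrac5{32},\qquad\xi\equiv\frac1{6\Sigma-2}\ge\tfrac14 .$$

For $1\le K\le2$ we have $b_0\ge1/8$, and therefore

$$W\ge\frac{2K^5-5K^4+2K^3-4K^2+8}{64}+\mu\,\frac{2K^3-7K^2+8}{16}+\tau c^2\ge-0.239+\tau c^2 .\tag{16}$$

The first fraction has its minimum, which exceeds $-0.131$, at $K\simeq1.906$. The second has its minimum, $-1/4$, at $K=2$.

For $\sqrt3\le K\le2$ we have $K\kappa>4$ and $c^2\ge1/4$. We claim that $-b_2\ge2\xi/K$, or equivalently $K^2S(6\Sigma-2)\ge2(K\kappa-4)$. This inequality is linear in $\Sigma$. It is evident at $\Sigma=1/3$, and at $\Sigma=1$ it reduces to $(K^2-4)^2\ge0$. Furthermore $-\beta\ge-\beta_0+\frac12+\frac23S\ge0.85K$, since the middle expression equals $1.49$ at $K=\sqrt3$ and has slope greater than $4$. At $K=2$ we have $b_2=-\xi$ and $b_0\le1/6$. Together these give

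$$\Lambda(K)\ge8\xi^2+1.7\xi-0.21\quad(\sqrt3\le K\le2),\qquad\Lambda(2)\le8\xi^2+3.35\xi+0.06 .\tag{17}$$

For $0\le K\le1$ we have $-0.14\le b_2\le0$, $b_0\ge K^2/8$ and $\beta_0<2/3$. Also $W\ge\frac7{12}n+\frac18c^2$, and this bound decreases with $K$. There are two cases.

- If $K\le3/4$, then $\beta<1.53$, so $\beta b_2>-0.215$, while $W>0.222$.
- If $K\ge3/4$, then $\beta<0.87$, so $4Kb_2^2+\beta b_2>-0.87^2/(16K)>-0.07$, while $W>0.10$.

Thus $\Lambda(K_-)>0$. With Eq. (17), for $\theta\le60^\circ$,

$$\frac{2(g-g_0)}{\alpha}=\Lambda(K_+)+\Lambda(K_-)-\tfrac12\Lambda(2)\ge4\xi^2+0.025\xi-0.24>0.01 .\tag{18}$$

Two more inequalities are needed. For $1\le K\le\sqrt3$ we have $|\beta|<1.7$, so completing the square and using Eq. (16) gives $\Lambda\ge-0.42$. Since $\Lambda(0)>0.41$ and $\Lambda(2)>0.71$, it follows that $g_0+g>0.16\alpha$ at every angle. Also, Table I and Eq. (13) give $\Lambda(\sqrt2)<0.02<\Lambda(2)/4$, which means that $g(\pi/2)<g_0$. By the error bound in Eq. (14) and by Eq. (15), these inequalities and the positivity of $g-g_0$ for $\theta\le60^\circ$ remain true for small $\gamma>0$.

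The rest is the weight shifting argument of Motzkin and Straus [14]. Suppose a pattern contains two waves at an angle of at most $60^\circ$. Vary their intensities $B_m^2$ and $B_n^2$ with the sum held fixed. Because $g>g_0$, $\mathcal F$ is strictly concave along this segment, so it is strictly lower at one end, where one of the two waves is absent.

Among any three directions, two make an angle of at most $60^\circ$. Repeating the step therefore lowers $\mathcal F$ until one wave remains, or two waves more than $60^\circ$ apart. One wave gives at best $-\epsilon^2\alpha^2/4g_0$, and a pair with $g\ge g_0$ does no better. A pair with $g<g_0$ is best at equal amplitudes, where it gives the lower value $-\epsilon^2\alpha^2/2(g_0+g)$.

The minimum is thus attained exactly at the angles that minimize $g$ on $[60^\circ,90^\circ]$. Equation (18) excludes $60^\circ$, and the proof of (A) excludes $90^\circ$. This proves (B).

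We finally compare Eq. (14) with known results and with experiment. For a single gravity wave, $T_1$ and $T_3$ reproduce the frequency $1-B^2/8$ and the third harmonic $B^3/16$ of Penney and Price [15]. A test that involves all three terms of Eq. (11) is the crossing of squares and hexagons, which occurs when

$$\tfrac13\big[g_0+2g(60^\circ)\big]-\tfrac12\big[g_0+g(90^\circ)\big]=0 .$$

The left side is $-0.065\alpha$ at $\Sigma=0.47$ and $0.108\alpha$ at $\Sigma=0.48$, so the crossing is at $\Sigma\simeq0.474$. For the fluid of Binks and van de Water [16], with $\sigma=18.3$ dyn/cm and $\rho=0.8924$ g/cm³, this corresponds to 35.2 Hz. The transition was observed near 35 Hz. The finite viscosity calculation of Ref. [1] gives 35.4 Hz, and the theory of Ref. [6] gives 32.8 Hz.

Table II shows the size of the rhombic distortion. Its entries are direct evaluations of Eq. (14) and play no part in the proofs.

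*Table II. The coefficients $g_0/\alpha$ and $g(\theta)/\alpha$ as $\gamma\to0$.*

| $\Sigma$ | $g_0/\alpha$ | $90^\circ$ | $86^\circ$ | $84^\circ$ | $82^\circ$ | $80^\circ$ |
|---|---|---|---|---|---|---|
| 2/3 | 1.156 | 0.223 | 0.221 | 0.219 | 0.218 | 0.220 |
| $\to1$ | 0.529 | 0.201 | 0.196 | 0.194 | 0.205 | 0.285 |

The minimum lies near $82^\circ$ at $\Sigma=2/3$ and near $84^\circ$ in the capillary limit. The cells of the pattern are then rectangles whose sides are in the ratio $\tan(\theta/2)\simeq0.9$. The dip occurs just below $\theta\simeq86^\circ$, where $b_2$ changes sign. There the term $\beta b_2$ is negative and outweighs the dissipation $4Kb_2^2$, which dominates closer to the resonance.

We have not determined how small $\gamma$ must be, nor the global minimizer for $\Sigma<2/3$. The gain over squares is only about 1% of $|\mathcal F|$ in the capillary limit. The result also refers, as does Ref. [1], to an unbounded layer at the critical wavenumber, and the range of $\epsilon$ in which Eq. (1) applies shrinks with $\gamma$. It therefore does not conflict with the squares seen at finite damping in finite cells. A direct test is available to existing numerical codes: $d^2g/d\theta^2$ at $90^\circ$ should approach $-2.42\alpha$ as $\gamma\to0$ and then $\Sigma\to1$.

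In summary, an exact energy relation reduces the weak damping limit of the Navier–Stokes amplitude equations to the algebraic formula (14), with relative error $O(\gamma^{1/2})$. The formula reproduces the observed transition between squares and hexagons. It also allows the Lyapunov function to be minimized over all patterns in the capillary regime, where at sufficiently weak damping the minimizer is a rhombic pattern rather than a square one.

---

[1] P. Chen and J. Viñals, Phys. Rev. Lett. **79**, 2670 (1997); arXiv:patt-sol/9702002.

[2] P. Chen and J. Viñals, Phys. Rev. E **60**, 559 (1999); arXiv:patt-sol/9712003.

[3] S. T. Milner, J. Fluid Mech. **225**, 81 (1991).

[4] J. Miles, J. Fluid Mech. **248**, 671 (1993).

[5] P. L. Hansen and P. Alstrøm, J. Fluid Mech. **351**, 301 (1997).

[6] W. Zhang and J. Viñals, Phys. Rev. E **53**, R4283 (1996); J. Fluid Mech. **336**, 301 (1997).

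[7] F. J. Mancebo and J. M. Vega, Physica D **197**, 346 (2004).

[8] M.-T. Westra, D. J. Binks, and W. van de Water, J. Fluid Mech. **496**, 1 (2003).

[9] A. C. Skeldon and G. Guidoboni, SIAM J. Appl. Math. **67**, 1064 (2007); A. C. Skeldon and J. Porter, Phys. Rev. E **84**, 016209 (2011).

[10] A. C. Skeldon and A. M. Rucklidge, J. Fluid Mech. **777**, 604 (2015).

[11] K. Kumar and L. S. Tuckerman, J. Fluid Mech. **279**, 49 (1994).

[12] M. S. Longuet-Higgins, Phil. Trans. R. Soc. A **245**, 535 (1953).

[13] W. Craig and C. Sulem, J. Comput. Phys. **108**, 73 (1993).

[14] T. S. Motzkin and E. G. Straus, Canad. J. Math. **17**, 533 (1965).

[15] W. G. Penney and A. T. Price, Phil. Trans. R. Soc. A **244**, 254 (1952).

[16] D. Binks and W. van de Water, Phys. Rev. Lett. **78**, 4043 (1997).
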